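# Block-transitive 3-designs for every finite poset of partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amarra, Devillers and Praeger asked which finite posets of point-partitions can be preserved by a block-transitive group of automorphisms of a 2-design. We show that every finite poset can, even for 3-designs. Moreover, the full automorphism group can be taken to be exactly the corresponding generalised wreath product. Strength 3 is best possible. We also determine the posets whose generalised wreath products can act flag-transitively on a 2-design.

## 1. Introduction

Let $(I,\preccurlyeq)$ be a finite poset. A subset of $I$ is *ancestral* if it is closed upwards. Examples are $A(i)=\{j:j\succ i\}$ and $A[i]=A(i)\cup\{i\}$. Given integers $e_i\ge2$, put $\Delta_i=[e_i]=\{1,\dots,e_i\}$, and for $J\subseteq I$ put
$$\Delta_J=\prod_{i\in J}\Delta_i,\qquad e_J=|\Delta_J|,\qquad P=\Delta_I,\qquad v=|P|.$$
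Write $p\sim_Jq$ if the points $p,q\in P$ agree in all coordinates in $J$. The classes of $\sim_J$ form a partition $\mathcal C_J$ and have size $c_J=v/e_J$.

Let $F$ be the group of all permutations of $P$ that preserve $\mathcal C_J$ for every ancestral $J$. By [6, Theorem B], $F$ is the *generalised wreath product* of the groups $\operatorname{Sym}(\Delta_i)$. That is, it consists of the maps that apply to each coordinate $p_i$ a permutation depending only on $p|_{A(i)}$. It contains
$$K=\prod_{i\in I}\operatorname{Sym}(\Delta_i),$$
with equality when $I$ is an antichain. Subgroups of $K$ are called *$s$-grid-imprimitive*, where $s=|I|$.

For $B\subseteq P$ and $G\le\operatorname{Sym}(P)$, write $B^G$ for the set of $G$-images of $B$.

### Previous results

Amarra, Devillers and Praeger [1, Question 1] asked whether, for a given poset, there is a 2-design with a block-transitive group preserving a poset of partitions isomorphic to it. The best results I know are the following.

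- **Small posets.** Theorem 1.2 of [1] is a criterion for $(P,B^F)$ to be a 2-design. Theorem 1.3 of [1] gives infinitely many such 2-designs when $2\le|I|\le3$ and when $I$ is the four-element N-poset.
- **Chains.** For chains of every length there are infinitely many block-transitive 2-designs [4], and even flag-transitive ones [5].
- **Antichains.** Alavi, Amarra, Daneshkhah, Devillers and Praeger [2] gave infinitely many block-transitive $s$-grid-imprimitive 2-designs for $s=3$, and one for $s=4$. They asked for infinitely many with $s=4$, for any with $s\ge5$, and for any 3-design with $s=3$. They also asked whether flag-transitive 2-designs exist with $s\ge3$.
- **3-designs.** Block-transitive 3-designs on two-dimensional grids appear in [7] and [3]. As recorded in [2], only finitely many were found, and [3, Problem 1] asks whether there are infinitely many.
- **Upper bounds on the strength.** Cameron and Praeger [7] showed that a point-imprimitive group can be block-transitive on a nontrivial $t$-design only if $t\le3$, and flag-transitive only if $t\le 2$.

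I also recall, but have not been able to consult, a sequel to [1] by the same authors, giving recursive constructions of 2-designs for some further families of posets. Nothing below depends on it.

### New results

**Theorem A.** *Let $s\ge2$ and let $e_1,\dots,e_{s-1}\ge64^s$ be any integers. For infinitely many $e_s$, the set $P=\Delta_1\times\dots\times\Delta_s$ has a subset $B$, with $3<|B|<v/2$, such that the following hold.*

1. *$(P,B^G)$ is a 3-design for every group $G$ with $K\le G\le\operatorname{Sym}(P)$. In particular, $(P,B^F)$ is an $F$-block-transitive 3-design for every partial order on $[s]$.*
2. *For every partial order on $[s]$ in which $s$ is a minimal element, the full automorphism group of $(P,B^F)$ is $F$. Its invariant point-partitions are exactly the $\mathcal C_J$ with $J$ ancestral.*

Every poset with $s$ elements can be labelled as in part 2. So Theorem A extends [1, Theorem 1.3] to all finite posets, and raises the strength from 2 to the optimal value 3. It answers all the block-transitive existence questions above. By Birkhoff's representation theorem, it also shows that every finite distributive lattice with at least three elements is the lattice of all invariant partitions of the full automorphism group of a block-transitive 3-design. The proof is constructive, although the designs are very large.

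For flag-transitivity the answer is very different.

**Theorem B.** *For a finite poset $I$ with $|I|\ge2$, the following are equivalent.*

1. *For some integers $e_i\ge2$, a subgroup of $F$ acts flag-transitively on a 2-design with point set $P$ and block size $k$, where $2\le k<v$.*
2. *Either $I$ is a chain, or $I$ has exactly one incomparable pair and both members of that pair are minimal.*

*When these hold, there are infinitely many $F$-flag-transitive examples with $2<k<v-2$.*

In particular, no flag-transitive $s$-grid-imprimitive 2-design exists for $s\ge3$. This answers the remaining question of [2]. Existence for chains is due to [5].

Finally, the criterion of [1, Theorem 1.2] has an analogue for 3-designs. For $\omega\in\Delta_J$ let $\chi_B(\omega)=|\{p\in B:p|_J=\omega\}|$. For a block size $k\ge3$ we use throughout the abbreviations
$$\lambda=\frac{k(k-1)}{v-1},\qquad \mu=\frac{\lambda(k-2)}{v-2},\qquad \nu=k-\lambda,\qquad \kappa=k-3\lambda+2\mu .$$
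Thus $\lambda$ does not denote the index of a design. Call a triple $(J_1,J_2,J_3)$ of ancestral sets *admissible* if its three pairwise intersections are equal. Write $J_0$ for this common intersection, $J_{ij}=J_i\cup J_j$, and $J_*=J_1\cup J_2\cup J_3$.

**Theorem C.** *Let $B\subseteq P$ have size $k\ge3$. Then $(P,B^F)$ is a 3-design if and only if, for every admissible triple,*
$$\sum_{\omega\in\Delta_{J_*}}\chi_B(\omega|_{J_{23}})\,\chi_B(\omega|_{J_{13}})\,\chi_B(\omega|_{J_{12}})
=\mu\,c_{J_0}c_{J_*}+(\lambda-\mu)(c_{J_{12}}+c_{J_{13}}+c_{J_{23}})+\kappa .$$

To prove Theorem A we build a set whose numbers of triples of each type equal exactly the expected numbers for a random $k$-set. This aim is analogous to that of the proportional graphs of Janson and Kratochvíl [8]. We use two classical theorems: every nonnegative integer is a sum of four squares (Lagrange), and a sum of nine nonnegative cubes (Wieferich–Kempner). See [9, Chapters 1 and 2].

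## 2. Counting triples

Let $R$ be a uniformly random $k$-subset of $P$. Square brackets around a statement denote its indicator. For $p,q,r\in P$ we have $v\Pr(p\in R)=k$ and
$$\begin{aligned}
v\Pr(p,q\in R)&=\lambda+\nu[p=q],\\
v\Pr(p,q,r\in R)&=\mu+(\lambda-\mu)\big([p=q]+[p=r]+[q=r]\big)+\kappa[p=q=r].
\end{aligned}\tag{1}$$

The next lemma is a form of the standard criterion [7, Proposition 1.3].

**Lemma 1.** *Let $G\le\operatorname{Sym}(P)$ and $|B|=k\ge t$. Then $(P,B^G)$ is a $t$-design if and only if $|O\cap B^t|=\mathbb E|O\cap R^t|$ for every $G$-orbit $O$ on $P^t$. This property passes from $G$ to any overgroup.*

*Proof.* A fixed tuple in $O$ lies in a uniformly random block with probability $|O\cap B^t|/|O|$. It lies in $R$ with probability $\mathbb E|O\cap R^t|/|O|$. A $t$-design is also a $t'$-design for $t'\le t$, so being a $t$-design is equivalent to equality of these probabilities for all tuples. Orbits of an overgroup are unions of $G$-orbits. ∎

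**Proof of Theorem C.** Let $J(p,q)$ be the largest ancestral set on which $p$ and $q$ agree. The *type* of $(p^1,p^2,p^3)\in P^3$ is
$$\big(J(p^2,p^3),\,J(p^1,p^3),\,J(p^1,p^2)\big).$$
It is admissible and $F$-invariant.

Suppose that $(p^\alpha)$ and $(q^\alpha)$ have the same type. If $p^\alpha,p^\beta$ agree on $A(i)$, then $p^\alpha_i=p^\beta_i$ if and only if $q^\alpha_i=q^\beta_i$. So there are permutations of $\Delta_i$, depending only on $p^\alpha|_{A(i)}$, that send $p_i^\alpha$ to $q_i^\alpha$. Hence the types determine the $F$-orbits on $P^3$.

For an admissible triple, let
$$\mathcal T=\{(p^1,p^2,p^3):p^2\sim_{J_1}p^3,\ p^1\sim_{J_2}p^3,\ p^1\sim_{J_3}p^2\}.$$
This is the set of triples whose type contains $(J_1,J_2,J_3)$ componentwise. By Lemma 1 and Möbius inversion, $(P,B^F)$ is a 3-design if and only if $|\mathcal T\cap B^3|=\mathbb E|\mathcal T\cap R^3|$ for all these sets $\mathcal T$.

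A triple lies in $\mathcal T$ exactly when $p^1|_{J_{23}}$, $p^2|_{J_{13}}$ and $p^3|_{J_{12}}$ are restrictions of one, necessarily unique, $\omega\in\Delta_{J_*}$. So $|\mathcal T\cap B^3|$ is the left side of the stated equation.

Counting coordinate by coordinate gives $|\mathcal T|=vc_{J_0}c_{J_*}$. Of these triples, $vc_{J_{ij}}$ have $p^i=p^j$, and $v$ are constant. By (1), $\mathbb E|\mathcal T\cap R^3|$ is the right side. ∎

## 3. Choosing $v$ and $k$

We need $\lambda$ and $\mu$ to be highly divisible integers, while $k/v$ stays away from 0 and 1.

**Lemma 2.** *Let $w\ge7$ and let $N$ be a positive multiple of $w$. There is a sequence of pairs of positive integers $(v,k)$, with $v\to\infty$ and $k/v\to\rho$ for some $\rho\in(0,\frac12)$, along which $\lambda$ and $\mu$ are integers and*
$$w\mid v,\qquad k\equiv1\pmod N,\qquad\lambda\equiv\mu\equiv0\pmod N.$$

*Proof.* Put $m=w-2$ and consider the symmetric equation
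$$(x+y-1)(x+y-2)=mxy.\tag{2}$$
It has the solution $(1,w-1)$. For fixed $y$, the two roots in $x$ have sum $(w-4)y+3$. Define
$$k_0=1,\qquad k_1=w-1,\qquad k_{j+1}=(w-4)k_j-k_{j-1}+3 .$$
This sequence is strictly increasing, and every pair $(k_j,k_{j+1})$ solves (2).

The recurrence is invertible modulo $mN$. Hence $(k_j,k_{j+1})\equiv(1,w-1)\pmod{mN}$ for infinitely many $j\ge 1$. For these $j$ put $k=k_j$ and $v=k_j+k_{j+1}$. Then
$$(v-1)(v-2)=mk(v-k),\qquad k\equiv1\pmod{mN},\qquad v\equiv m+2\pmod{mN}.$$
Therefore $w\mid v$, and
$$k-\lambda=\frac{k(v-k)}{v-1}=\frac{v-2}{m}\equiv1\pmod N,$$
$$\lambda-\mu=\frac{k(k-1)(v-k)}{(v-1)(v-2)}=\frac{k-1}{m}\equiv0\pmod N .$$
Finally, $k/v<\frac12$ and $\frac kv(1-\frac kv)\to\frac1m<\frac14$. So $k/v$ tends to the smaller root of $\rho(1-\rho)=1/m$. ∎

## 4. Construction of the base block

Fix $e_1,\dots,e_{s-1}\ge64^s$ and put
$$d=s-1,\qquad \Omega=\Delta_{[d]},\qquad w=|\Omega|,\qquad H=\prod_{i\le d}\operatorname{Sym}(\Delta_i),$$
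$$D=2^{2d+1},\qquad N=36D^3w^3 .$$
Take $(v,k)$ from Lemma 2 and set $e_s=n=v/w$. Then $P=\Omega\times[n]$ and $K=H\times\operatorname{Sym}(n)$. We call the sets $\{a\}\times[n]$ *fibres* and the sets $\Omega\times\{j\}$ *layers*.

All asymptotic notation refers to $n\to\infty$ along this sequence, with $\Omega$ fixed, and $n$ is assumed sufficiently large. We have
$$k/w\sim\rho n,\qquad\lambda/w\sim\rho^2n,\qquad\mu/w\sim\rho^3n,\qquad\nu=\Theta(n),\qquad\kappa=O(n),$$
and $\nu\equiv\kappa\equiv1\pmod N$.

For $X\subseteq P$ and $a\in\Omega$, let $X_a=\{j:(a,j)\in X\}$. Define random variables
$$U(a)=|R_a|-\frac{k-1}{w},\qquad V(a,b)=|R_a\cap R_b|-\frac\lambda w\quad(a\ne b).$$
Then $\sum_aU(a)=1$ identically. By (1) we have $\mathbb EU(a)=1/w$ and $\mathbb EV(a,b)=0$. Also $\mathbb E|R_a\cap R_b\cap R_c|=\mu/w$ for distinct $a,b,c$. Furthermore,
$$\mathbb E\,U(a)U(b)=\frac{\nu}{w}[a=b]+\frac{1-\nu}{w^2},\tag{3}$$
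$$\mathbb E\,U(a)U(b)U(c)=\frac\kappa w[a=b=c]+\frac{\nu-\kappa}{w^2}\big([a=b]+[a=c]+[b=c]\big)+\frac{1-3\nu+2\kappa}{w^3},\tag{4}$$
$$M(a,b,c):=\mathbb E\,V(a,b)U(c)=\frac{\lambda-\mu}{w}\big([a=c]+[b=c]\big)-\frac{2(\lambda-\mu)}{w^2}.\tag{5}$$
Indeed, summing (1) over the last coordinates of the points shows that each expectation has the displayed form, with the displayed first coefficient. The other coefficients are then found by summing over the last variable and using $\sum_aU(a)=1$.

We first choose the numbers $|B_a|$, then the numbers $|B_a\cap B_b|$, and then $B$ itself.

### 4.1 The numbers $|B_a|$

Let $u:\Omega\to\mathbb Z$. A value in $\Delta_i$ is *unused* if it is not the $i$-th coordinate of any point of the support of $u$. A point of the support is *isolated* if it differs in every coordinate from every other point of the support.

**Lemma 3.** *There is a function $u:\Omega\to\mathbb Z$, with all values $O(\sqrt n)$, such that:*

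- *(a) $\Phi(u)=\mathbb E\Phi(U)$ for every $H$-invariant polynomial $\Phi$ of degree at most 3 on $\mathbb R^\Omega$. In particular $\sum_a u(a)=1$.*
- *(b) Each coordinate has at least two unused values. There are isolated points $z_0,z_1$ with $u(z_0)=1$ and $0<u(z_1)=\Theta(\sqrt n)$.*
- *(c) For every $J\subsetneq[d]$ there are $a_J,b_J\in\Omega$, agreeing in exactly the coordinates in $J$, such that $u$ takes each of the values $u(a_J)$ and $u(b_J)$ only once.*

*Proof.* A *weighting* is a finitely supported function $f:\mathbb N^d\to\mathbb Z$, considered up to relabelling the values in each coordinate. Its *width* is the largest number of values that its support uses in any one coordinate. Let $f\oplus g$ be the sum of copies of $f$ and $g$ that use disjoint sets of values in every coordinate. Let $\delta_a$ be the indicator of the point $a$, written $\delta$ when $a$ is immaterial.

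**Reduction to additive invariants.** For $1\le r\le3$ and a $d$-tuple $\tau=(\tau_i)$ of partitions of $[r]$, put
$$\Phi_\tau(f)=\sum f(a^1)\cdots f(a^r).$$
The sum is over all tuples with $a^\alpha_i=a^\beta_i$ whenever $\alpha,\beta$ lie in the same part of $\tau_i$. The $H$-orbits on $\Omega^r$ are determined by the equalities that hold in each coordinate. So, by Möbius inversion, the $\Phi_\tau$ span the $H$-invariant forms of degree $r$.

Call $\tau$ *connected* if the join of the $\tau_i$ has one part. Every $\Phi_\tau$ is a product of connected ones. The connected ones are
$$L(f)=\sum_af(a),\qquad Q_J(f)=\sum_{a|_J=b|_J}f(a)f(b)\quad(\varnothing\ne J\subseteq[d]),$$
and finitely many cubic forms, which we collect into a vector $C(f)$. All of these are additive under $\oplus$, because the points of a nonzero term must lie in a single summand.

Since $L(U)=1$ identically, and any nontrivial product of degree at most 3 has at most one factor other than $L$, part (a) will follow from
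$$L(u)=1,\qquad Q_J(u)=\mathbb EQ_J(U),\qquad C(u)=\mathbb EC(U).\tag{6}$$
We take $u=\delta\oplus u_1\oplus u_2\oplus u_3$, with summands as follows.

**Step 1: the cubic equations.** Let $\widetilde C$ be the symmetric trilinear map with $\widetilde C(f,f,f)=C(f)$. Then
$$\mathbb EC(U)-C(\delta)=\sum_{a,b,c\in\Omega}\Big(\mathbb E\,U(a)U(b)U(c)-\frac{[a=b=c]}w\Big)\widetilde C(\delta_a,\delta_b,\delta_c).$$
By (4) and $\nu\equiv\kappa\equiv1\pmod N$, each coefficient is a multiple of $36D^3$ and is $O(n)$. We also have the polarisation identity
$$6\widetilde C(f,g,h)=C(f+g+h)-C(f+g)-C(f+h)-C(g+h)+C(f)+C(g)+C(h).$$
Let $\mathcal F$ be the set of weightings that are sums of one, two or three point indicators, repetitions allowed. Up to relabelling, $|\mathcal F|\le1+2^d+5^d\le2\cdot5^d$. We obtain
$$\mathbb EC(U)-C(\delta)=6D^3\sum_{f\in\mathcal F}\ell_f\,C(f),\qquad \ell_f\in\mathbb Z,\quad \ell_f=O(n).$$

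Write each $\ell_f$ as a sum of nine integer cubes $t^3$, all nonnegative or all nonpositive. For each cube take the weighting
$$(2Dtf)\oplus(-Dtf)\oplus(-Dtf),$$
which has $L=0$ and $C=6D^3t^3C(f)$. Let $u_1$ be the $\oplus$-sum of all these. Then
$$L(u_1)=0,\qquad C(\delta\oplus u_1)=\mathbb EC(U).$$
The width of $u_1$ is at most $162\cdot5^d$. Its values are multiples of $D$ and are $O(n^{1/3})$, so $Q_J(u_1)=O(n^{2/3})$.

**Step 2: markers.** For $J\subsetneq[d]$ choose distinct multiples $T_J$ of $D$ with $T_J=8^{-d}\sqrt\nu+O(1)$. Put
$$u_2=\bigoplus_{J\subsetneq[d]}T_J(\delta_{a_J}-\delta_{b_J}),$$
where $a_J$ and $b_J$ agree in exactly the coordinates in $J$. Each summand is a relabelling of its negative, so $L(u_2)=0$ and $C(u_2)=0$. The width is at most $2^{d+1}$, and for every nonempty $J$,
$$0\le Q_J(u_2)\le2\sum_{J'}T_{J'}^2\le(2\cdot32^{-d}+o(1))\nu .$$

**Step 3: the quadratic equations.** By (3), $\mathbb EQ_J(U)=\nu+(1-\nu)/e_J$. So for $J\neq\varnothing$ the amount still needed in (6) is
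$$q_J=(\nu-1)(1-1/e_J)-Q_J(u_1)-Q_J(u_2).$$
Put also $q_\varnothing=\nu-1$. Every $q_J$ is a multiple of $D$, and
$$|q_J-\nu|\le(64^{-s}+2\cdot32^{-d}+o(1))\nu\le3^{-d}\nu.$$

For $S\subseteq[d]$ define the integer
$$m_S=\frac1D\sum_{J\subseteq S}(-1)^{|S|-|J|}2^{|J|}q_J .$$
We have $\sum_{J\subseteq S}(-1)^{|S|-|J|}2^{|J|}=1$ and $\sum_{J\subseteq S}2^{|J|}\le3^d$. Hence $|Dm_S-\nu|\le\nu$, that is, $0\le m_S\le4^{-d}\nu$. Möbius inversion gives
$$q_J=D\,2^{-|J|}\sum_{S\subseteq J}m_S.\tag{7}$$

Let $g_S$ be the weighting supported on $\{1,2\}^d$ with $g_S(a)=\prod_{i\in S}(-1)^{a_i}$. Summing coordinate by coordinate gives $Q_J(g_S)=2^{2d-|J|}[S\subseteq J]$. Thus $(tg_S)\oplus(-tg_S)$ has
$$L=0,\qquad C=0,\qquad Q_J=D\,2^{-|J|}t^2[S\subseteq J].$$

Split $m_S$ into $2\cdot16^d$ nonnegative integers, each at most $\frac12 64^{-d}\nu+1$. Write each of them as a sum of four squares $t^2$. Let $u_3$ be the $\oplus$-sum of the weightings $(tg_S)\oplus(-tg_S)$, over all $S$ and all these $t$. Then $L(u_3)=0$ and $C(u_3)=0$, and (7) gives $Q_J(u_3)=q_J$. So $u$ satisfies (6).

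The width of $u_3$ is at most $2^d\cdot8\cdot16^d\cdot4=32^{d+1}$. Its values have modulus at most $(2^{-1/2}+o(1))\,8^{-d}\sqrt\nu$.

**Conclusion.** The width of $u$ is at most
$$1+162\cdot5^d+2^{d+1}+32^{d+1}\le64^{d+1}-2 .$$
So $u$ can be placed in $\Omega$ with two unused values in every coordinate. For (b), let $z_0$ be the point carrying the summand $\delta$, and let $z_1=a_\varnothing$. The values $\pm T_J$ are distinct and exceed all other values of $u$ in modulus, which gives (c). ∎

### 4.2 The numbers $|B_a\cap B_b|$

Let $W=\{(a,b,c)\in\Omega^3:a\ne b\}$.

**Lemma 4.** *There are integers $\eta(a,b)=\eta(b,a)=O(\sqrt n)$, for $a\neq b$, such that for every $H$-invariant function $\varphi$ on $W$,*
$$\sum_W\varphi(a,b,c)\,\eta(a,b)\,u(c)=\sum_W\varphi(a,b,c)\,M(a,b,c).\tag{8}$$
*Moreover, $\sum_{a\ne b}\psi(a,b)\eta(a,b)=0$ for every $H$-invariant function $\psi$.*

*Proof.* We have $\sum_cu(c)=1$ and $\sum_cM(a,b,c)=0$. So the last assertion is the case of (8) in which $\varphi$ does not depend on $c$.

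In proving (8) we may assume that $\varphi$ is symmetric in $a,b$, and sum over unordered pairs. For a function $\zeta$ on unordered pairs put
$$\langle\zeta,\varphi\rangle=\sum_{\{a,b\}}\sum_c\zeta(a,b)\,u(c)\,\varphi(a,b,c).$$
Let $\varphi^\circ(a,b)$ be the common value of $\varphi(a,b,c)$ for those $c$ that differ from both $a$ and $b$ in every coordinate. It depends only on the $H$-orbit of $(a,b)$.

Fix $\{a,b\}$, $c$, and $z\in\{z_0,z_1\}$. By Lemma 3(b) we can choose:

- $a',b'$ such that $(a',b',z)$ is in the $H$-orbit of $(a,b,c)$, and each coordinate of $a'$ and of $b'$ is either unused or equal to that of $z$;
- $(a'',b'')$ in the $H$-orbit of $(a,b)$, with all coordinates unused.

Let $\zeta^z_{abc}$ be the indicator of the pair $\{a',b'\}$ minus the indicator of the pair $\{a'',b''\}$.

For every $y$ in the support of $u$ we have $\varphi(a'',b'',y)=\varphi^\circ(a,b)$. Since $z$ is isolated, also $\varphi(a',b',y)=\varphi^\circ(a,b)$ for every $y\ne z$ in the support. Therefore
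$$\langle\zeta^z_{abc},\varphi\rangle=u(z)\big(\varphi(a,b,c)-\varphi^\circ(a,b)\big).$$

By (5), $M(a,b,c)$ is an integer and is $O(n)$. Division with remainder gives
$$M(a,b,c)=\alpha_{abc}\,u(z_1)+\beta_{abc},$$
with integers $\alpha_{abc},\beta_{abc}=O(\sqrt n)$. Define
$$\eta=\sum_{\{a,b\}}\sum_c\big(\alpha_{abc}\,\zeta^{z_1}_{abc}+\beta_{abc}\,\zeta^{z_0}_{abc}\big).$$
This function does not depend on $\varphi$, its values are $O(\sqrt n)$, and
$$\langle\eta,\varphi\rangle=\sum_{\{a,b\}}\sum_cM(a,b,c)\big(\varphi(a,b,c)-\varphi^\circ(a,b)\big).$$
The terms in $\varphi^\circ$ cancel because $\sum_cM(a,b,c)=0$. This proves (8). ∎

### 4.3 The block

**Lemma 5.** *There is a $k$-subset $B\subseteq\Omega\times[n]$ such that, for distinct $a,b,c\in\Omega$,*
$$|B_a|=\frac{k-1}w+u(a),\qquad|B_a\cap B_b|=\frac\lambda w+\eta(a,b),\qquad|B_a\cap B_b\cap B_c|=\frac\mu w .$$
*Moreover, every subset of $\Omega$ equals $\{a:(a,j)\in B\}$ for at least $2w$ values of $j$.*

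*Proof.* Define integers $\sigma(Y)$ for $Y\subseteq\Omega$ as follows. If $|Y|\in\{1,2,3\}$, use the three right sides above. Otherwise put $\sigma(Y)=\lfloor\rho^{|Y|}n\rfloor$. Then $\sigma(\varnothing)=n$, and $\sigma(Y)=\rho^{|Y|}n+o(n)$ for all $Y$. Hence the integers
$$n_Y=\sum_{Y'\supseteq Y}(-1)^{|Y'\setminus Y|}\sigma(Y')=\rho^{|Y|}(1-\rho)^{w-|Y|}n+o(n)$$
are all at least $2w$ for large $n$.

By Möbius inversion, $\sum_{Y'\supseteq Y}n_{Y'}=\sigma(Y)$. In particular the $n_Y$ sum to $n$. Choose a list $Y_1,\dots,Y_n$ in which each $Y$ occurs $n_Y$ times, and put $B=\bigcup_jY_j\times\{j\}$. This set has the required intersection numbers, and $|B|=(k-1)+\sum_au(a)=k$. ∎

**Proof of Theorem A(1).** We have $3<k<v/2$ for large $n$. The $K$-invariant functions of a triple $((a,j_1),(b,j_2),(c,j_3))$ are spanned by the products of an $H$-invariant function $\varphi(a,b,c)$ with one of
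$$1,\quad[j_1=j_2],\quad[j_1=j_3],\quad[j_2=j_3],\quad[j_1=j_2=j_3].$$
By Lemma 1 and symmetry, it suffices to show that the value at $X=B$ of each of the following sums equals its expectation at $X=R$:
$$\sum_{a,b,c}\varphi\,|X_a||X_b||X_c|,\qquad\sum_{a,b,c}\varphi\,|X_a\cap X_b||X_c|,\qquad\sum_{a,b,c}\varphi\,|X_a\cap X_b\cap X_c| .$$

For the first sum this is Lemma 3(a).

In the second sum, Lemma 3(a) handles the terms with $a=b$. At $X=B$ the other terms give
$$\sum_W\varphi(a,b,c)\Big(\frac\lambda w+\eta(a,b)\Big)\Big(\frac{k-1}w+u(c)\Big).$$
The part without $\eta$ is correct by Lemma 3(a). The part with $\eta$ but not $u$ vanishes by Lemma 4, in agreement with $\mathbb EV=0$. The remaining part is correct by (8) and (5).

In the third sum, Lemma 3(a) handles the terms with $a=b=c$. The last assertion of Lemma 4 handles the terms in which exactly two of $a,b,c$ are equal. Each term with $a,b,c$ distinct equals its expectation $\varphi(a,b,c)\mu/w$. ∎

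## 5. The full automorphism group

**Proof of Theorem A(2).** Let $s$ be minimal, and let $\Gamma\ge F$ be the automorphism group of $(P,B^F)$. Since $[d]$ is ancestral, $F$ permutes the fibres. So $\sum_a|X_a|^2$ is the same for all blocks $X$. The number of pairs in a block that are related by $\sim_{A[s]}$ is also the same for all blocks.

Call $h\in\Gamma$ *small* if it moves at most $2w$ points. The small elements generate a normal subgroup $\Gamma_0$ of $\Gamma$. It contains the factor $\operatorname{Sym}(n)$ of $K$, because a transposition of two layers is small.

**Step 1: $\Gamma_0$ fixes each fibre and preserves $\sim_{A[s]}$.** Let $h$ be small, and let $Z$ be the union of the at most $2w$ layers that contain a point moved by $h$. By Lemma 5, every subset of $Z$ has the form $X\cap Z$ for a block $X$ obtained from $B$ by permuting layers. These blocks satisfy $|X_a|=|B_a|$ for all $a$.

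Suppose that $h$ sends a point $p$ in fibre $a$ to a point in fibre $b\ne a$. Take $X\cap Z=\{p\}$ and compare the sums of squares for $X$ and $X^h$. This gives $|B_a|-|B_b|=1$. Taking $X\cap Z=Z\setminus\{p\}$ instead gives $|B_b|-|B_a|=1$, a contradiction. So $h$ fixes each fibre.

Each class of $\sim_{A[s]}$ lies in a layer, so $Z$ is a union of classes. For distinct $p,q\in Z$, take $X\cap Z=\{p,q\}$ and compare the numbers of related pairs in $X$ and $X^h$. This shows that $p\sim_{A[s]}q$ if and only if $p^h\sim_{A[s]}q^h$. As $h$ fixes all points outside $Z$, it preserves $\sim_{A[s]}$.

The fibres are thus the orbits of the normal subgroup $\Gamma_0$. Hence $\Gamma$ permutes them, and so acts on $\Omega$.

**Step 2: $\Gamma$ preserves $\sim_J$ for every ancestral $J\subseteq[d]$.** Let $a\ne b$ in $\Omega$ agree on $J$, and let $J'\supseteq J$ be the set of all coordinates in which they agree. Put $x=|B_{a_{J'}}|$ and $y=|B_{b_{J'}}|$.

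By Lemma 3(c), $B$ meets exactly one fibre in $x$ points and exactly one in $y$ points, and these two fibres agree on $J$. Since $F$ preserves $\sim_J$, the same is true of every block. Some block $X\in B^H$ has $|X_a|=x$ and $|X_b|=y$. For $g\in\Gamma$, the block $X^g$ now shows that $a^g$ and $b^g$ agree on $J$.

**Step 3: $\Gamma$ preserves $\sim_{A[s]}$.** Let $p\sim_{A[s]}q$ and $g\in\Gamma$. By Step 2, $p^g\sim_{A(s)}q^g$.

The point $q$ is the only point of its fibre related to $p$ by $\sim_{A[s]}$. So, by Step 1, every element of $\Gamma_0$ that fixes $p$ also fixes $q$. By normality, every element of $\Gamma_0$ that fixes $p^g$ also fixes $q^g$. Since $\Gamma_0\ge\operatorname{Sym}(n)$ and $n\ge3$, the points $p^g$ and $q^g$ lie in the same layer. Thus $p^g\sim_{A[s]}q^g$.

An ancestral set $J$ containing $s$ is the union of the ancestral sets $J\setminus\{s\}$ and $A[s]$. So $\Gamma$ preserves $\mathcal C_J$ for every ancestral $J$, and $\Gamma=F$.

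**Step 4: the invariant partitions.** Let $\approx$ be an $F$-invariant equivalence relation. Let $J$ be the set of coordinates in which all equivalent pairs agree.

For $i\notin J$, choose $p\approx q$ with $p_i\ne q_i$. A transposition of $\Delta_i$ that fixes $p_i$ and moves $q_i$ produces a point $q'\approx q$ differing from $q$ only in coordinate $i$. By $K$-invariance, any two points differing only in coordinate $i$ are equivalent. Hence $\approx$ equals $\sim_J$.

Suppose that $i\in J$, $j\notin J$ and $i\prec j$. Consider the map that interchanges the values 1 and 2 in coordinate $i$, but only on points with $p_j=1$. It lies in $F$ and does not preserve $\sim_J$, a contradiction. So $J$ is ancestral. ∎

**Remark (smaller examples of strength 2).** If only 2-designs are wanted, Singer's theorem [10] gives explicit examples for every poset. Let $p$ be a prime power and $q=p^{2^{s-1}}$. Put $e_1=p^2+p+1$ and $e_i=p^{2^{i-1}}-p^{2^{i-2}}+1$ for $2\le i\le s$. These are the parameters used in [1] for $s=3,4$.

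The numbers $x^2+x+1$ and $x^2-x+1$ are coprime and have product $x^4+x^2+1$. So the $e_i$ are pairwise coprime and have product $v=q^2+q+1$. The cyclic group $\mathbb Z_v\cong\prod_i\mathbb Z_{e_i}$ acts regularly on the points and on the lines of $\mathrm{PG}(2,q)$. Identifying the points with $\prod_i\mathbb Z_{e_i}$ makes this group a subgroup of $K$. By Lemma 1, for any line $B$, the structure $(P,B^F)$ is a 2-design for every partial order on $[s]$.

## 6. Flag-transitive designs

**Proof of Theorem B, (1) ⇒ (2).** Write $\theta=(k-1)/(v-1)=\alpha/\beta$ in lowest terms, so $0<\theta<1$. Let $S\subseteq I$ be closed downwards. The classes of the invariant partition $\mathcal C_{I\setminus S}$ have size $e_S$. By flag-transitivity, a block that meets one of these classes meets it in a constant number $y_S$ of points.

Suppose each point lies in $r$ blocks and each pair in $\lambda_2$ blocks. Counting through a fixed point gives $r(y_S-1)=\lambda_2(e_S-1)$ and $r(k-1)=\lambda_2(v-1)$. Hence, as in [5] for chains,
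$$y_S=1+\theta(e_S-1).\tag{9}$$
It follows that $e_S\equiv1\pmod\beta$. Apply this to $\{j:j\preccurlyeq i\}$ and to $\{j:j\prec i\}$. We get $e_i\equiv1\pmod\beta$, and so
$$e_i>\beta\quad\text{for all }i\in I.\tag{10}$$

Now take $S=I\setminus A[i]$. Both $S$ and $S\cup\{i\}$ are closed downwards. The corresponding partitions are nested, so $y_S$ divides $y_{S\cup\{i\}}$. By (9), $y_S$ therefore divides the positive integer
$$e_iy_S-y_{S\cup\{i\}}=(e_i-1)(1-\theta).$$
Thus $e_i>y_S>\theta e_S\ge e_S/\beta$, that is,
$$\beta e_i>\prod_{l\notin A[i]}e_l.\tag{11}$$

Let $i,j$ be incomparable, and suppose that a third element $l$ lies above neither. Then (11) gives $\beta e_i>e_je_l$ and $\beta e_j>e_ie_l$. Multiplying gives $\beta>e_l$, contrary to (10). So every third element lies above at least one member of any incomparable pair.

Suppose that $l\succ i$ but $l\not\succ j$. Then $l$ and $j$ are incomparable, and $i$ lies above neither of them. We have just shown this to be impossible. So every element other than $i,j$ lies above both. Thus any incomparable pair is precisely the set of minimal elements, which proves (2).

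**(2) ⇒ (1).** Call a $k$-subset $B$ *good* if $2<k<v-2$, its stabiliser $F_B$ is transitive on $B$, and the following holds with $\theta=(k-1)/(v-1)$: for every ancestral $J$, each class of $\mathcal C_J$ that meets $B$ meets it in $1+\theta(c_J-1)$ points.

A good set contains $k+\lambda(c_J-1)$ ordered pairs related by $\sim_J$. By (1), this is the expected number for $R$. As shown in Section 2, the $F$-orbit of a pair $(p,q)$ is determined by $J(p,q)$. Möbius inversion and Lemma 1 show that $(P,B^F)$ is a 2-design, and it is $F$-flag-transitive.

For a one-element poset, any 3-subset of a set of size at least 6 is good.

For a two-element antichain, take $e_1=e_2=e$ even and at least 4. Let $B$ be the edge set of a cycle of length $e+2$ in the complete bipartite graph $K_{e,e}$ (compare [3, Example 4.4]). Here $\theta=1/(e-1)$, and every row or column that meets $B$ contains two of its points. The automorphisms of the cycle that preserve its bipartition are transitive on its edges. So $B$ is good.

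Every poset in (2) arises from one of these two by repeatedly adjoining a new greatest element. It remains to show that this operation preserves the existence of a good set.

Let $B$ be good, with $\theta=\alpha/\beta$. Give the new element the size $e=1+\beta k$. Choose $Y\subseteq[e]$ with $|Y|=e-(\beta-\alpha)$, and put $B'=B\times Y$. Then
$$|B'|=ke-(e-1)(1-\theta)=1+\theta(ve-1),$$
so $\theta$ is unchanged, and clearly $2<|B'|<ve-2$. For each nonempty ancestral set of the new poset, the classes are copies of old classes, with the same nonzero intersection sizes. The group $F_B\times\operatorname{Sym}(Y)$ is transitive on $B'$. Hence $B'$ is good.

There are infinitely many starting sets of each kind, so we obtain infinitely many designs for each poset in (2). ∎
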